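\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{conv}{Convention}
\newtheorem{defn}{Definition}
\newtheorem{notat}{Notation}
\newtheorem{exmp}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title{Entropic Duality for the Forward-Reverse Brascamp-Lieb Inequality on General Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Courtade, Cuff and Verd\'u showed that the forward-reverse Brascamp-Lieb inequality is equivalent to an inequality between relative entropies, under assumptions of compactness, continuity and finiteness. We prove the equivalence without these assumptions. It holds on all standard Borel spaces, for arbitrary Markov kernels in both directions, with $\sigma$-finite reference measures, and with a measurable cost which may be infinite. The entropic inequality is obtained with exact couplings, although the underlying minimax identity for fixed marginals is false in this generality. Examples show that the remaining measure-theoretic assumptions cannot be dropped, and that continuous test functions do not suffice. Consequences include a duality theorem for general convex functionals, the Bobkov-G\"otze criterion for arbitrary nonnegative Borel costs, and the Euclidean entropic inequality without moment assumptions.
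\end{abstract}

\section{Introduction}
The forward-reverse Brascamp-Lieb inequality of Liu, Courtade, Cuff and Verd\'u \cite{LCCV17,LCCV18} has as its two extreme cases the Brascamp-Lieb inequality \cite{BL76,Lieb90} and Barthe's reverse inequality \cite{Barthe98}. Its data are an input alphabet $\X$, reverse channels $S_i$ from $\X$ to $\Z_i$ ($1\le i\le l$), forward channels $T_j$ from $\X$ to $\Y_j$ ($1\le j\le m$), reference measures $\nu_i$ on $\Z_i$ and $\mu_j$ on $\Y_j$, exponents $b_i,c_j\in(0,\infty)$, and a constant $d\in\R$. We write $S_iu$ for the conditional expectation of a function $u$, and $S_i^*\pi$ for the output distribution induced by an input distribution $\pi$. The basic result about this inequality is the following.

\begin{thm}[{\cite[Theorems~4 and 5]{LCCV17}}]\label{thm_old}
Let the alphabets be Polish. Assume that
\begin{itemize}
\item $\X$ is compact, or else $\X=\prod_i\Z_i$ is locally compact and $\sigma$-compact and the $S_i$ are the projections;
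\item the channels take bounded continuous functions to bounded continuous functions;
\item the reference measures are finite;
\item the infimum in \eqref{e_old} below is finite whenever all the $D(P_i\|\nu_i)$ are.
\end{itemize}
Then the implication
\begin{align}
\sum_ib_iS_i\log g_i\le\sum_jc_jT_j\log f_j
\quad\Longrightarrow\quad
\prod_i\nu_i(g_i)^{b_i}\le e^d\prod_j\mu_j(f_j)^{c_j}
\label{e_oldf}
\end{align}
holds for all positive bounded continuous $g_i,f_j$ bounded away from $0$ if and only if, for all probability measures $(P_i)$,
\begin{align}
\inf_{\pi\colon S_i^*\pi=P_i\ \forall i}\ \sum_jc_jD(T_j^*\pi\|\mu_j)\le\sum_ib_iD(P_i\|\nu_i)+d.
\label{e_old}
\end{align}
\end{thm}

When there is a single reverse channel and it is the identity, no topology is needed. This was shown by Carlen and Cordero-Erausquin \cite{CC09} for deterministic forward channels, and in \cite[Theorem~2]{LCCV17} for random ones. In general the passage from \eqref{e_oldf} to \eqref{e_old} has to produce a coupling $\pi$, and the assumptions of Theorem~\ref{thm_old} serve to justify a minimax identity for each fixed $(P_i)$. Later work has treated particular settings. For linear maps and Lebesgue measures, the entropic inequality is known for marginals with finite second moments \cite{CL21,AC22}; see \cite{ANT26} for recent variants with Gaussian reference measures. Yu \cite{Yu21} obtained nonlinear versions, on Polish spaces, of the forward and reverse inequalities attached to a joint distribution. We are not aware of a result which covers general reverse channels on a noncompact space, or general discontinuous channels.

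There is a good reason to expect an obstruction. The minimax identity behind Theorem~\ref{thm_old} is a form of Kantorovich duality. For Borel costs that duality holds when the cost is bounded \cite{Kel84} or finite \cite{BS11}, but it fails for costs with values in $[0,\infty]$, where the dual value is the cost of transporting \emph{almost} all of the mass \cite{BLS12}. With random reverse channels it fails even for a bounded cost (Example~\ref{ex_gap}).

In this paper we show that the equivalence survives nonetheless. With measurable test functions, all four assumptions of Theorem~\ref{thm_old} can be removed and \eqref{e_old} needs no relaxation (Theorem~\ref{thm_main}). In particular the fourth assumption, which includes the existence of couplings, becomes a consequence of the functional inequality. The reason is that \eqref{e_old} concerns all marginals at once, so that mass left over by an approximate coupling can be coupled by a further application of the same inequality.

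The proof has two parts. First we construct partial couplings by Choquet's capacitability argument, applied to a modulus in the sense of Fuglede \cite{Fug57}. This follows the pattern of Kellerer \cite{Kel84}, and of Ambrosio, Di Marino and Savar\'e \cite{ADS15}, who proved the duality between the $L^p$ modulus and plans for $1<p<\infty$. Our marginal constraints correspond to $p=1$, where the modulus is not a capacity \cite{HKMM}. We restore its continuity along increasing unions by discarding a $\sigma$-ideal of inputs suggested by Egorov's theorem. The functional inequality does not see this ideal, because the $g_i$ may vanish on sets of small measure. Second, we assemble the partial couplings into an exact one by a geometric series, as in the open mapping theorem.

Section~\ref{sec_main} states the duality theorem and reduces it to a more general statement, which is proved in Section~\ref{sec_proof}. Section~\ref{sec_ext} treats continuous test functions and general convex functionals. Section~\ref{sec_special} gives special cases, and Section~\ref{sec_sharp} examines the assumptions.

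\section{Dual Formulation on General Alphabets}\label{sec_main}
\begin{notat}
Logarithms are natural, and $\log^\pm$ are the positive and negative parts of $\log$. For a measure $\alpha$ we write $\alpha(u)=\int u\,{\rm d}\alpha$ and $|\alpha|=\alpha(1)$. The set of probability measures on $\X$ is $\PP(\X)$. For tuples $P=(P_i)_{i=1}^l$ and $u=(u_i)_{i=1}^l$ we abbreviate
\begin{align*}
P(u):=\sum_iP_i(u_i),\qquad Su:=\sum_iS_iu_i,\qquad S^*\pi:=(S_i^*\pi)_{i=1}^l.
\end{align*}
Tuples are compared coordinatewise. A \emph{coupling} of $P$ is a $\pi\in\PP(\X)$ with $S^*\pi=P$. The infimum of the empty set is $+\infty$, and $0\cdot\infty=0$.
\end{notat}

\begin{defn}
A measurable space is \emph{analytic} if it is the image of the Baire space $\N^\N$ under a measurable map.
\end{defn}
Every nonempty standard Borel space is both analytic and countably generated, and so is every nonempty analytic subset of a Polish space.

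\begin{defn}\label{defn_test}
A \emph{test function} for $(T_j,\mu_j)$ is a measurable $f\colon\Y_j\to(0,\infty]$ such that $\mu_j(f)<\infty$ and $T_j\log^-f(x)<\infty$ for every $x\in\X$.
\end{defn}
The last condition ensures that $T_j\log f$ is defined, with values in $(-\infty,\infty]$. Test functions exist when $\mu_j$ is finite, when $T_j$ is deterministic and $\mu_j$ is $\sigma$-finite, and when $T_j$ is Gaussian and $\mu_j$ is Lebesgue measure. If there are none, the functional inequality has no content. If $f$ is a test function, we can normalize $\min(f,1)$ to get a bounded test function $\rho_j$ with
\begin{align}
\mu_j(\rho_j)=1,\qquad T_j|\log\rho_j|<\infty\ \text{ on }\X.
\label{e_rho}
\end{align}
We fix such a $\rho_j$ throughout.

For a probability measure $R$, the relative entropy $D(R\|\mu)$ is $R(\log\frac{{\rm d}R}{{\rm d}\mu})$ if $R\ll\mu$ and this integral exists in $[-\infty,\infty]$. It is $+\infty$ if $R\not\ll\mu$. For finite measures we use the homogeneous extension $\bar D(R\|\mu):=|R|\,D(R/|R|\,\|\,\mu)$, with $\bar D(0\|\mu):=0$. Given a measurable cost $\kappa\colon\X\to(-\infty,\infty]$ and a finite measure $\pi$ on $\X$, put
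\begin{align}
H(\pi):=\sum_{j=1}^mc_j\bar D(T_j^*\pi\|\mu_j)+\pi(\kappa).
\label{e_H}
\end{align}
We call $\pi$ \emph{tame} if each of the $m+1$ terms is a real number.

\begin{conv}\label{conv}
If $\pi\in\PP(\X)$ and \eqref{e_H} involves $\infty-\infty$, it is read as an improper integral:
\begin{align}
H(\pi)=\inf\Big\{\liminf_{n\to\infty}H(\pi_n)\colon\ \pi_n\text{ tame},\ \pi_n\uparrow\pi\Big\}.
\label{e_improper}
\end{align}
\end{conv}
The convention is never needed when the $\mu_j$ are finite and $\kappa$ is bounded below. Lemma~\ref{lem_H} in the Appendix shows that \eqref{e_improper} also holds whenever \eqref{e_H} is defined, and that $H$ is subadditive on tame measures.

\begin{thm}[Duality on general alphabets]\label{thm_main}
Let $l\ge1$, $m\ge0$ and $d\in\R$. Assume that
\begin{itemize}
\item $\X$ is analytic and $\kappa\colon\X\to(-\infty,\infty]$ is measurable;
\item for $1\le i\le l$, the space $\Z_i$ is countably generated, $S_i$ is a Markov kernel from $\X$ to $\Z_i$, $\nu_i$ is a nonzero $\sigma$-finite measure on $\Z_i$, and $b_i\in(0,\infty)$;
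\item for $1\le j\le m$, the space $\Y_j$ is countably generated, $T_j$ is a Markov kernel from $\X$ to $\Y_j$, $\mu_j$ is a nonzero $\sigma$-finite measure on $\Y_j$ admitting a test function, and $c_j\in(0,\infty)$.
\end{itemize}
The two statements below are equivalent.
\begin{enumerate}
\item Whenever bounded measurable $g_i\ge0$ and test functions $f_j$ satisfy
\begin{align}
\sum_{i=1}^lb_iS_i\log g_i\le\sum_{j=1}^mc_jT_j\log f_j+\kappa\qquad\text{on }\X,
\label{e_constraint}
\end{align}
we have
\begin{align}
\prod_{i=1}^l\nu_i(g_i)^{b_i}\le e^d\prod_{j=1}^m\mu_j(f_j)^{c_j}.
\label{e_func}
\end{align}
\item Whenever $P_i\in\PP(\Z_i)$ and $D(P_i\|\nu_i)$ is finite for every $i$, we have
\begin{align}
\inf_{\pi\colon S^*\pi=P}\bigg\{\sum_{j=1}^mc_jD(T_j^*\pi\|\mu_j)+\pi(\kappa)\bigg\}\le\sum_{i=1}^lb_iD(P_i\|\nu_i)+d.
\label{e_entropic}
\end{align}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem_class}
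By monotone convergence, statement 1) extends to unbounded $g_i$ with $S_i\log^+g_i<\infty$. If the $\mu_j$ are finite, it suffices to check it for $f_j$ bounded away from $0$. If all reference measures are finite and the alphabets are Polish, it suffices to check it for upper semicontinuous $g_i$ and lower semicontinuous $f_j$. Indeed, the Vitali-Carath\'eodory theorem approximates $g_i$ from below and $f_j$ from above in $L^1$ by such functions, and this preserves \eqref{e_constraint}.
\end{rem}

Very little about the right side of \eqref{e_entropic} will be used. For a tuple $P$ of probability measures, define the primal and dual values
\begin{align}
\Phi(P):=\inf_{\pi\colon S^*\pi=P}H(\pi),\qquad
\Phi_*(P):=\sup_{(u,f)}\Big\{P(u)-\sum_jc_j\log\mu_j(f_j)\Big\}.
\end{align}
The supremum is over \emph{feasible} pairs. This means that the $u_i\colon\Z_i\to[-\infty,\infty)$ are measurable and bounded above, the $f_j$ are test functions, and $Su\le\sum_jc_jT_j\log f_j+\kappa$ on $\X$.

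\begin{defn}
A set $\DD\subseteq\prod_i\PP(\Z_i)$ is \emph{solid} if, along with any $Q$, it contains every tuple of probability measures $Q'$ such that $Q'\le CQ$ for some constant $C$. A function $G\colon\DD\to(-\infty,\infty]$ is \emph{upper semicontinuous under domination} if $\limsup_nG(Q^n)\le G(Q)$ whenever $Q^n\le2Q$ and $Q^n\to Q$ in total variation.
\end{defn}

\begin{thm}\label{thm_general}
Let $\X$, $\kappa$, $(S_i)$ and $(T_j,\mu_j,c_j)$ be as in Theorem~\ref{thm_main}. Let $\DD$ be solid and let $G\colon\DD\to(-\infty,\infty]$ be upper semicontinuous under domination. Assume either that $G$ is real-valued, or that the $\mu_j$ are finite and $\kappa$ is bounded below. Then $\Phi_*\le G$ on $\DD$ if and only if $\Phi\le G$ on $\DD$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm_main} from Theorem~\ref{thm_general}]
Let $\DD$ consist of the tuples for which every $D(P_i\|\nu_i)$ is finite, and let $G(P)$ be the right side of \eqref{e_entropic}. If $D(Q_i\|\nu_i)$ is finite and $\varphi$ is a bounded probability density with respect to $Q_i$, then
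\begin{align*}
D(\varphi Q_i\|\nu_i)=Q_i\Big(\varphi\log\frac{{\rm d}Q_i}{{\rm d}\nu_i}\Big)+Q_i(\varphi\log\varphi).
\end{align*}
So $\DD$ is solid and, by dominated convergence, $G$ is upper semicontinuous under domination. Statement 2) says that $\Phi\le G$ on $\DD$. For bounded $g_i\ge0$ we have the Gibbs formula
\begin{align*}
\log\nu_i(g_i)=\sup\{P_i(\log g_i)-D(P_i\|\nu_i)\colon D(P_i\|\nu_i)\text{ finite}\}.
\end{align*}
Here $\ge$ is Jensen's inequality. For $\le$, take $P_i$ proportional to $g_i1_F\nu_i$, where $\nu_i(F)<\infty$ and $\inf_Fg_i>0$. On substituting $u_i=b_i\log g_i$, we see that statement 1) says that $\Phi_*\le G$ on $\DD$.
\end{proof}

\section{Construction of Couplings}\label{sec_proof}
In this section we prove Theorem~\ref{thm_general}. One direction is the weak duality $\Phi_*\le\Phi$. If $(u,f)$ is feasible and $\pi$ is tame, Lemma~\ref{lem_H}(c) gives
\begin{align*}
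(S^*\pi)(u)\le H(\pi)+|\pi|\sum_jc_j\log\mu_j(f_j).
\end{align*}
Apply this along tame measures increasing to a coupling of $P$. The left side tends to $P(u)$, because $u$ is bounded above. So \eqref{e_improper} gives $\Phi_*(P)\le\Phi(P)$.

For the rest of the section we assume that $\Phi_*\le G$ on $\DD$. The main step is the following.

\begin{prop}[Partial couplings]\label{prop_partial}
Let $Q\in\DD$, $G(Q)<t<\infty$ and $M\in\R$. There is a tame $\pi$ with
\begin{align}
S^*\pi\le Q,\qquad H(\pi)+M(1-|\pi|)\le t.
\label{e_partial}
\end{align}
\end{prop}

\subsection{A Modulus for Sets of Inputs}
Fix $Q$ and $M$ as in Proposition~\ref{prop_partial}. The subsets of $\X$ considered here need not be measurable.

\begin{defn}
A set $N\subseteq\X$ is \emph{negligible} if for every $\eta>0$ there are measurable $B_i\subseteq\Z_i$ with $Q_i(B_i)<\eta$ such that $\sum_iS_i(x,B_i)>0$ for all $x\in N$.
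\end{defn}
A countable union of negligible sets is negligible: use $2^{-n}\eta$ for the $n$th set and take the unions of the $B_i$.

\begin{defn}
A pair $(w,f)$ is \emph{admissible} for $A\subseteq\X$ if the $w_i\colon\Z_i\to[0,\infty]$ are measurable, the $f_j$ are test functions with $\mu_j(f_j)\le1$, and
\begin{align}
\Psi_{w,f}:=Sw+\sum_jc_jT_j\log f_j+\kappa\ \ge\ M
\end{align}
on $A$ outside a negligible set. The \emph{modulus} $\Mod(A)\in[0,\infty]$ is the infimum of $Q(w)$ over such pairs.
\end{defn}
None of the terms of $\Psi_{w,f}$ takes the value $-\infty$. The modulus is monotone in $A$.

\begin{lem}\label{lem_lower}
$\Mod(\X)\ge M-G(Q)$.
\end{lem}
\begin{proof}
Let $(w,f)$ be admissible for $\X$, with negligible exceptional set $N$. For $0<\eta\le\frac12$, choose $(B_i)$ as in the definition of negligibility. Put $u_i:=M/l-w_i$ off $B_i$ and $u_i:=-\infty$ on $B_i$. Then $Su=-\infty$ on $N$, and $Su\le M-Sw$ everywhere. Hence $(u,f)$ is feasible. Let $Q_i^\eta$ be $Q_i$ conditioned on the complement of $B_i$. Then $Q^\eta\le Q/(1-\eta)\le2Q$, and
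\begin{align*}
G(Q^\eta)\ge\Phi_*(Q^\eta)\ge Q^\eta(u)\ge M-\frac{Q(w)}{1-\eta}.
\end{align*}
As $\eta\to0$ we have $Q^\eta\to Q$ in total variation. Therefore $G(Q)\ge M-Q(w)$.
\end{proof}

\begin{lem}\label{lem_up}
If $A_n\uparrow A$, then $\Mod(A_n)\uparrow\Mod(A)$.
\end{lem}
\begin{proof}
Suppose that $\sup_n\Mod(A_n)<L<\infty$. We must show that $\Mod(A)\le L$. Let $\mathcal C_n$ be the set of pairs admissible for $A_n$ with $Q(w)\le L$. These sets are nonempty and decreasing. If $(w,f)$ and $(w',f')$ belong to $\mathcal C_n$, then so does their \emph{midpoint} $(\frac12(w+w'),\sqrt{ff'})$, by the Cauchy-Schwarz inequality.

We first extract a convergent sequence, by a device similar to \cite[Lemma~A1.1]{DS94}. Associate with $(w,f)$ the vector
\begin{align*}
\xi:=\big((e^{-w_i/2})_i,(\sqrt{f_j})_j\big)\in\bigoplus_iL^2(Q_i)\oplus\bigoplus_jL^2(\mu_j).
\end{align*}
If two pairs have vectors $\xi$ and $\xi'$, the vector of their midpoint has squared norm $\langle\xi,\xi'\rangle$. The numbers $s_n:=\inf_{\mathcal C_n}\|\xi\|^2$ increase to some $s\le l+m$. Choose $(w^n,f^n)\in\mathcal C_n$ with $\|\xi^n\|^2\le s_n+1/n$. For $k\ge n$ we have $\langle\xi^n,\xi^k\rangle\ge s_n$, so
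\begin{align*}
\|\xi^n-\xi^k\|^2\le2(s-s_n)+2/n.
\end{align*}
Thus $(\xi^n)$ is a Cauchy sequence. In particular $(f_j^n)_n$ is Cauchy in $L^1(\mu_j)$.

Fix $\delta>0$. Passing to a subsequence, we may assume that $w_i^n$ converges $Q_i$-a.e.\ in $[0,\infty]$ for each $i$, and that $\sum_n\|f_j^{n+1}-f_j^n\|_{L^1(\mu_j)}\le\delta$ for each $j$. Define, at every point,
\begin{align*}
w_i:=\liminf_nw_i^n,\qquad\bar f_j:=\sup_nf_j^n.
\end{align*}
Then $\bar f_j$ is a test function with $\mu_j(\bar f_j)\le1+\delta$. By Fatou's lemma $Q(w)\le L$, so $w_i$ is finite a.e.

Given $\eta>0$, Egorov's theorem provides $B_i$ with $Q_i(B_i)<\eta$, off which $w_i$ is finite and $w_i^n\to w_i$ uniformly. If $S_i(x,B_i)=0$ for all $i$, then $Sw^n(x)\le Sw(x)+o(1)$. Consequently the set
\begin{align*}
N:=\{x\colon\limsup_nSw^n(x)>Sw(x)\}
\end{align*}
is negligible. Let $x\in A$ lie outside $N$ and outside the exceptional sets of all the $(w^n,f^n)$. For large $n$ we have $\Psi_{w^n,\bar f}(x)\ge\Psi_{w^n,f^n}(x)\ge M$, and hence $\Psi_{w,\bar f}(x)\ge M$.

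Finally, divide each $\bar f_j$ by $1+\delta$ and add the constant $\sum_jc_j\log(1+\delta)$ to $w_1$. The resulting pair is admissible for $A$. So $\Mod(A)\le L+\sum_jc_j\log(1+\delta)$, and we let $\delta\to0$.
\end{proof}

\subsection{Partial Couplings}
We use two standard facts. Every nonempty Borel subset of a Polish space is a continuous image of $\N^\N$ \cite[Theorems~7.9 and 13.7]{Kec95}. And if $\Sigma$ is a compact convex subset of a Hausdorff topological vector space, $\mathcal W$ is a convex set, and $\Lambda\colon\Sigma\times\mathcal W\to\R$ is affine in each variable and continuous in the first, then $\max_\Sigma\inf_{\mathcal W}\Lambda=\inf_{\mathcal W}\max_\Sigma\Lambda$ \cite{Fan53}.

\begin{proof}[Proof of Proposition~\ref{prop_partial}]
Put $L:=M-t$. We seek a tame $\pi$ with $S^*\pi\le Q$ and $M|\pi|-H(\pi)\ge L$. If $L\le0$, take $\pi=0$. So assume $L>0$, and let $\X_0:=\{\kappa<\infty\}$. Since $\Psi_{w,f}=\infty$ off $\X_0$, Lemma~\ref{lem_lower} gives $\Mod(\X_0)=\Mod(\X)>L$. In particular $\X_0$ is nonempty.

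\emph{Step 1: a continuous parametrization.} Fix countable algebras $\mathcal A_i$ and $\mathcal B_j$ generating the $\sigma$-algebras of $\Z_i$ and $\Y_j$. Let $F\colon\X_0\to\R^\N$ list the countably many functions
\begin{align}
\kappa,\qquad T_j\log\rho_j,\qquad S_i(\cdot,A)\ \ (A\in\mathcal A_i),\qquad T_j(\cdot,B)\ \ (B\in\mathcal B_j).
\label{e_list}
\end{align}
Let $\psi_0\colon\N^\N\to\X$ be a measurable surjection. The graph of $F\circ\psi_0$ over $\psi_0^{-1}(\X_0)$ is a nonempty Borel subset of $\N^\N\times\R^\N$. It is therefore the range of a continuous map $(p,q)$ defined on $\N^\N$. Then $\psi:=\psi_0\circ p$ is a measurable map of $\N^\N$ onto $\X_0$, and $F\circ\psi=q$ is continuous.

\emph{Step 2: a compact set.} By Lemma~\ref{lem_up} we can choose integers $n_1,n_2,\dots$ successively so that the sets
\begin{align*}
U_k:=\{a\in\N^\N\colon a_1\le n_1,\dots,a_k\le n_k\}
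\end{align*}
satisfy $\Mod(\psi(U_k))>L$ for all $k$. The set $K:=\bigcap_kU_k$ is nonempty and compact. Any sequence of points $a^k\in U_k$ has a subsequence converging to a point of $K$. Hence $\sup_{U_k}h\downarrow\max_Kh$ for every continuous $h\colon\N^\N\to\R$.

\emph{Step 3: minimax.} Let $\mathcal W$ be the convex set of pairs $(w,v)$ of tuples of real functions such that $w_i\ge0$ is $\mathcal A_i$-simple, $v_j$ is $\mathcal B_j$-simple, and $\mu_j(\rho_je^{v_j})\le1$. For $(w,v)\in\mathcal W$, put $f_j:=\rho_je^{v_j}$ and
\begin{align*}
h_{w,v}:=M-\Psi_{w,f}\circ\psi.
\end{align*}
By Step 1 this is a continuous real function, and it depends affinely on $(w,v)$. Let $r:=\max(0,\max_Kh_{w,v})$ and $\delta>0$. By Step 2, adding $r+\delta$ to $w_1$ makes $(w,f)$ admissible for $\psi(U_k)$ when $k$ is large. It follows that $r+Q(w)\ge L$.

Now $r$ is the maximum of $\sigma(h_{w,v})$ over the weakly compact convex set of subprobability measures $\sigma$ on $K$. By the minimax theorem there is a single such $\sigma$ with $\sigma(h_{w,v})+Q(w)\ge L$ for all $(w,v)\in\mathcal W$. Let $\pi$ be the image of $\sigma$ under $\psi$, and let $R_j:=T_j^*\pi$. The functions \eqref{e_list} are bounded on $\psi(K)$ and $\rho_j$ is bounded above. So $\kappa\in L^1(\pi)$ and $\log\rho_j\in L^1(R_j)$, and for all $(w,v)\in\mathcal W$,
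\begin{align}
M|\pi|-\pi(\kappa)-\sum_jc_j\big[R_j(\log\rho_j)+R_j(v_j)\big]+Q(w)-(S^*\pi)(w)\ge L.
\label{e_saddle}
\end{align}

\emph{Step 4: conclusion.} Taking $w_i$ to be a large multiple of $1_A$ in \eqref{e_saddle} shows that $S_i^*\pi(A)\le Q_i(A)$ for $A\in\mathcal A_i$. By the monotone class theorem, $S^*\pi\le Q$.

Next take $w=0$. By the Donsker-Varadhan formula, the supremum of $R_j(v_j)$ over the allowed $v_j$ is $\bar D(R_j\|\rho_j\mu_j)\in[0,\infty]$. (Simple functions suffice, since a bounded measurable function is an $L^1(R_j+\rho_j\mu_j)$ limit of uniformly bounded $\mathcal B_j$-simple ones.) By \eqref{e_saddle} these suprema are finite. Since
\begin{align*}
\bar D(R_j\|\rho_j\mu_j)+R_j(\log\rho_j)=\bar D(R_j\|\mu_j),
\end{align*}
the measure $\pi$ is tame and $M|\pi|-H(\pi)\ge L$.
\end{proof}

\subsection{Exact Couplings}
\begin{lem}\label{lem_almost}
Let $Q\in\DD$, $G(Q)<t<\infty$ and $0<\eta<1$. There is a tame $\pi$ with $S^*\pi\le Q$, $|\pi|\ge1-\eta$ and $H(\pi)\le t|\pi|$.
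\end{lem}
\begin{proof}
Fix $t'\in(G(Q),t)$. For $M=1,2,\dots$, Proposition~\ref{prop_partial} gives a tame $\pi_M$ with $S^*\pi_M\le Q$ and
\begin{align*}
H(\pi_M)\le t'-M(1-|\pi_M|)\le t'.
\end{align*}
If $\limsup_M|\pi_M|=1$, a suitable $\pi_M$ does the job. Otherwise $H(\pi_M)\to-\infty$. This is impossible if the $\mu_j$ are finite and $\kappa$ is bounded below, so we may assume that $G$ is real-valued.

Choose tame measures $\sigma_1,\sigma_2,\dots$ successively, subject to $S^*(\sigma_1+\dots+\sigma_n)\le Q$, so that $|\sigma_n|$ is at least half the supremum of its possible values. We claim that $\sum_n|\sigma_n|=1$. If not, the components of $\alpha:=Q-\sum_nS^*\sigma_n$ have a common mass $a>0$, and $\alpha/a\in\DD$. Apply Proposition~\ref{prop_partial} to $\alpha/a$, with parameters $M>t''>G(\alpha/a)$. The measure it provides cannot be zero. So there is a nonzero tame $\sigma$ with $S^*\sigma\le\alpha$. This $\sigma$ was available at every stage, whence $|\sigma_n|\ge|\sigma|/2$ for all $n$, which is absurd.

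Let $\pi'$ be a finite sum of the $\sigma_n$ with $|\pi'|\ge1-\eta/2$. Then $\pi:=(1-\frac\eta2)\pi'+\frac\eta2\pi_M$ is tame, $S^*\pi\le Q$ and $|\pi|\ge1-\eta$. By subadditivity, $H(\pi)\le-|t|\le t|\pi|$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Let $P\in\DD$ and $G(P)<t<\infty$. It remains to find a coupling $\pi$ of $P$ with $H(\pi)\le t$.

Consider any $Q\in\DD$ with $G(Q)<t$, and let $\sigma$ be given by Lemma~\ref{lem_almost} with $\eta\le\frac12$. We use only half of $\sigma$, and normalize what is left:
\begin{align*}
s:=1-\tfrac12|\sigma|\in[\tfrac12,\tfrac34],\qquad Q':=\frac{Q-\frac12S^*\sigma}{s}.
\end{align*}
Then $Q'$ is a tuple of probability measures with $Q'\le2Q$, so $Q'\in\DD$. As $\eta\to0$ we have $S^*\sigma\to Q$ and $s\to\frac12$, so $Q'\to Q$ in total variation. We can therefore choose $\eta$ so that $G(Q')<t$.

Iterating from $Q^0:=P$, we obtain $Q^n\in\DD$, tame measures $\sigma_n$ and numbers $s_n\in[\frac12,\frac34]$ such that
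\begin{align*}
Q^n=\tfrac12S^*\sigma_n+s_nQ^{n+1},\qquad H(\sigma_n)\le t|\sigma_n|.
\end{align*}
Put $r_0:=1$, $r_{n+1}:=r_ns_n$ and $\pi_k:=\frac12\sum_{n<k}r_n\sigma_n$. Then $\pi_k$ is tame, and
\begin{align*}
P=S^*\pi_k+r_kQ^k,\qquad r_k\le(3/4)^k,\qquad H(\pi_k)\le t|\pi_k|.
\end{align*}
So $\pi_k$ increases to a coupling $\pi$ of $P$, and $H(\pi)\le t$ by \eqref{e_improper}.
\end{proof}

\section{Continuous Test Functions and General Convex Functionals}\label{sec_ext}
\subsection{Continuous Test Functions}
Example~\ref{ex_cont} will show that continuous functions cannot be used in Theorem~\ref{thm_main} in general. They can be used under a tightness condition, by a conventional argument. We include it to complete the comparison with Theorem~\ref{thm_old}.

\begin{prop}\label{prop_cont}
In Theorem~\ref{thm_main}, let the alphabets be Polish, the reference measures finite and $\kappa=0$, and let the channels preserve bounded continuity. Assume that a family in $\PP(\X)$ is tight whenever its images under all the $S_i^*$ are tight. If statement 1) holds for bounded continuous functions bounded away from $0$, then statement 2) holds and its infimum is attained.
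\end{prop}
The tightness condition holds when $\X$ is compact. It also holds when $\X=\prod_i\Z_i$ and the $S_i$ are the projections, with no need for local compactness.

\begin{proof}
Give finite signed measures the weak topology induced by bounded continuous functions. The set $\mathcal K:=\{(S^*\pi,T^*\pi)\colon\pi\in\PP(\X)\}$ is convex, and it is closed by Prokhorov's theorem and the assumptions. The function $J(R):=\sum_jc_jD(R_j\|\mu_j)$ on $\prod_j\PP(\Y_j)$ is convex and bounded below, with compact sublevel sets. Define
\begin{align*}
\Xi(\alpha,\beta):=\inf\{J(R)\colon(\alpha,\beta+R)\in\mathcal K\},
\end{align*}
so that $\Phi(P)=\Xi(P,0)$. This infimum is attained when finite. Hence $\{\Xi\le t\}=\mathcal K-(\{0\}\times\{J\le t\})$, which is the difference of a closed set and a compact set and so is closed. Thus $\Xi$ is proper, convex and lower semicontinuous. For bounded continuous $u$ and $v$, its conjugate satisfies
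\begin{align*}
\Xi^*(u,-v)&=\sup_\X\Big(Su-\sum_jT_jv_j\Big)+\sum_jc_j\log\mu_j(e^{v_j/c_j})\\
&\ge\sum_ib_i\log\nu_i(e^{u_i/b_i})-d
\ \ge\ P(u)-\sum_ib_iD(P_i\|\nu_i)-d.
\end{align*}
The first inequality is \eqref{e_func}, applied after subtracting the supremum from $u_1$. The second is the Gibbs formula. The Fenchel-Moreau theorem gives $\Xi(P,0)=\sup_{u,v}\{P(u)-\Xi^*(u,-v)\}$, and \eqref{e_entropic} follows.
\end{proof}

\subsection{General Convex Functionals}
Because the reverse channels may be random, the input alphabet may itself be a space of measures. This yields a counterpart of \cite[Theorem~6]{LCCV17} with no topological assumption.

\begin{thm}\label{thm_convex}
Let $\X$ be a standard Borel space, and let $S_i$ be Markov kernels from $\X$ to countably generated spaces $\Z_i$. Assume that
\begin{itemize}
\item $\Theta\colon\PP(\X)\to(-\infty,\infty]$ is measurable and bounded below, and $\Theta(\int\gamma\,{\rm d}\Pi(\gamma))\le\Pi(\Theta)$ for every probability measure $\Pi$ on $\PP(\X)$;
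\item $G\colon\prod_i\PP(\Z_i)\to(-\infty,\infty]$ is upper semicontinuous under domination.
\end{itemize}
The two statements below are equivalent.
\begin{enumerate}
\item For all measurable $u_i\colon\Z_i\to[-\infty,\infty)$ bounded above,
\begin{align}
\sup_P\{P(u)-G(P)\}\le\sup_{\gamma\in\PP(\X)}\{\gamma(Su)-\Theta(\gamma)\}.
\label{e_convex}
\end{align}
\item For all $P$, $\ \inf\{\Theta(\gamma)\colon S^*\gamma=P\}\le G(P)$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm_general} on the standard Borel space $\PP(\X)$, with $m=0$, cost $\Theta$, and reverse channels $\gamma\mapsto S_i^*\gamma$. By the Jensen inequality assumed for $\Theta$, a coupling $\Pi$ may be replaced by the point mass at its barycenter. So $\Phi(P)$ is the infimum in 2). A tuple $u$ is feasible exactly when the right side of \eqref{e_convex} is at most $0$. Since a constant may be added to $u_1$, the inequality $\Phi_*\le G$ is equivalent to 1).
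\end{proof}

\section{Some Special Cases}\label{sec_special}
\subsection{Transportation-Cost Inequalities}
Take $m=0$ and $\X=\prod_i\Z_i$ in Theorem~\ref{thm_main}. It says that Maurey's property $(\tau)$ \cite{Mau91}, with any number of factors, is equivalent to the corresponding transport-entropy inequality for every Borel cost with values in $(-\infty,\infty]$.

Theorem~\ref{thm_convex} allows one marginal to be held fixed. The next criterion is due to Bobkov and G\"otze \cite{BG99} for metric and quadratic costs. Its known extensions pass through Kantorovich duality (see \cite{GRST17} and \cite[Corollary~7]{LCCV17}), which may fail here. Let $\mathcal T_c(P,Q)$ be the infimum of $\gamma(c)$ over joint distributions $\gamma$ with marginals $P$ and $Q$.

\begin{cor}\label{cor_BG}
Let $\Z,\Z'$ be standard Borel spaces, $c\colon\Z\times\Z'\to[0,\infty]$ measurable, $\nu\in\PP(\Z)$, $Q\in\PP(\Z')$ and $d\in\R$. Then $\mathcal T_c(P,Q)\le D(P\|\nu)+d$ for all $P\in\PP(\Z)$ if and only if, for all bounded measurable $h$ on $\Z'$,
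\begin{align}
\log\nu(\exp h^c)\le Q(h)+d,\qquad h^c(z):=\inf_{z'}\{h(z')+c(z,z')\}.
\label{e_BG}
\end{align}
\end{cor}
\begin{proof}
Marginal infima and suprema of Borel functions are universally measurable, so \eqref{e_BG} makes sense. Assume the transport inequality. Put $u:=\min(h^c,k)$ and let $P$ be proportional to $e^u\nu$. Then $P(u)\le Q(h)+\mathcal T_c(P,Q)$, so $\log\nu(e^u)=P(u)-D(P\|\nu)\le Q(h)+d$. Now let $k\to\infty$.

For the converse, apply Theorem~\ref{thm_convex} with $\X=\Z\times\Z'$, $l=1$, $S_1$ the projection to $\Z$, and $G=D(\cdot\|\nu)+d$. Let $\Theta(\gamma):=\gamma(c)$ if the second marginal of $\gamma$ is $Q$, and $\Theta(\gamma):=\infty$ otherwise. We must verify \eqref{e_convex}. Given $u$ bounded above, choose a Borel function $\varphi$, bounded above, such that
\begin{align*}
\varphi(z')\ge\sup_z\{u(z)-c(z,z')\}
\end{align*}
everywhere, with equality $Q$-a.e. With $h_k:=\max(\varphi,-k)$ we have $u\le h_k^c$. So \eqref{e_BG} shows, as $k\to\infty$, that the left side of \eqref{e_convex} is at most $Q(\varphi)$. We may assume $Q(\varphi)>-\infty$. The Jankov-von Neumann selection theorem \cite[Theorem~18.1]{Kec95} then gives a $Q$-measurable map $\zeta$ with $u(\zeta(z'))-c(\zeta(z'),z')\ge\varphi(z')-\epsilon$ a.e. Taking $\gamma$ to be the law of $(\zeta(z'),z')$ under $Q$ shows that the right side of \eqref{e_convex} is at least $Q(\varphi)-\epsilon$.
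\end{proof}

\begin{rem}
Holding a marginal fixed corresponds to $b_i=\infty$. This cannot be done for two marginals. On $\X=\{(z,z')\in(0,1)^2\colon z<z'\}$, with $m=0$ and $\kappa=0$, two uniform distributions have no coupling. Their dual value is $0$, as one sees by integrating $u_1(z)+u_2(z+\delta)\le0$ and letting $\delta\to0$.
\end{rem}

\subsection{Existence of Inputs with Prescribed Outputs}
\begin{cor}\label{cor_marginal}
Let $\X$, $(S_i)$ and $(\nu_i)$ be as in Theorem~\ref{thm_main}. Every tuple of probability measures $P_i\ll\nu_i$ has a coupling if and only if, for all measurable sets $F_i$ with $\nu_i(F_i)>0$, some $x\in\X$ satisfies $S_i(x,F_i)=1$ for all $i$.
\end{cor}
\begin{proof}
For necessity, take $P_i$ concentrated on $F_i$. For sufficiency, use Theorem~\ref{thm_general} with $m=0$, $\kappa=0$, and $G=0$ on the set of absolutely continuous tuples. Suppose that $Su\le0$ and $P(u)>-\infty$. The sets $F_i:=\{u_i\ge P_i(u_i)\}$ have positive measure, and for the corresponding $x$ we get $P(u)\le Su(x)\le0$. So $\Phi_*\le0$, and hence $\Phi\le0$.
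\end{proof}
For $l=1$ this says the following. If every set of positive $\nu$-measure carries some member of an analytic family of probability measures on a Polish space, then the probability measure $\nu$ is a mixture of members of the family. The family need not be closed, convex, or stable under conditioning.

\subsection{The Euclidean Inequality Without Moment Assumptions}
Let $\X=\bigoplus_i\Z_i$ and $\Y_j$ be Euclidean spaces, let the $S_i$ be the projections and $T_j$ linear maps, and use Lebesgue reference measures. The Gaussian saturation theorem \cite{LCCV18}, \cite[Theorem~1.3]{CL21} states that if \eqref{e_oldf} holds for centered Gaussian functions, then it holds for all measurable functions with values in $[0,\infty)$.

\begin{cor}
Suppose that \eqref{e_oldf} holds for centered Gaussian functions. If $P_1,\dots,P_l$ have finite differential entropies, then
\begin{align}
\sum_ib_ih(P_i)\le d+\sup_{\pi\colon S^*\pi=P}\sum_jc_jh(T_j^*\pi).
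\end{align}
The last sum means $-H(\pi)$. Convention~\ref{conv} is not needed if $\int\log(1+|z|)\,{\rm d}P_i<\infty$ for all $i$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm_main}, we need only extend \eqref{e_oldf} to test functions which take the value $\infty$. Restrict the bounded functions $g_i$ to balls, and replace $f_j$ by $\min(f_j+\delta\rho_j,k)$ with $\rho_j$ a Gaussian density. The constraint persists when $k$ is large. Apply \eqref{e_oldf}, and then let $\delta\to0$ and the radii tend to infinity. For the last assertion, comparison with a density of polynomial decay shows that each $h(T_j^*\pi)$ is defined in $[-\infty,\infty)$.
\end{proof}

\section{Sharpness of the Assumptions}\label{sec_sharp}
In the examples below $l=1$ and all exponents equal $1$. Unless stated otherwise, $d=0$ and $\kappa=0$. We drop the indices and write $\lambda$ for Lebesgue measure.

\begin{exmp}[Continuous functions do not suffice]\label{ex_cont}
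Let $\Z=[0,1]$ and $\nu=\lambda$. Let $\X$ be the disjoint union of $[0,1]$ and a discrete copy of $\mathbb Q\cap[0,1]$, with $S$ the natural map to $\Z$. Let $T\colon\X\to\{0,1\}$ be the indicator of the discrete part, and let $\mu$ be uniform. For continuous $g$, the constraint forces $g\le\min(f(0),f(1))$, so $\nu(g)\le\mu(f)$. But every $P\ll\nu$ has exactly one coupling, and $D(T^*\pi\|\mu)=\log2$. So \eqref{e_entropic} fails at $P=\nu$. Here $\X$ is locally compact and $\sigma$-compact, and the last three assumptions of Theorem~\ref{thm_old} hold.
\end{exmp}

\begin{exmp}[The values $g=0$ and $f=\infty$ are needed]
Let $\X=(0,1)$, and consider the channel taking $x$ to the Bernoulli distribution with mean $x$, with reference measure $\delta_0$. First use it as the reverse channel, with $m=0$. Letting $x\to0$ in the constraint gives \eqref{e_func} for positive $g$, but $\delta_0$ has no coupling. Next use it as the forward channel, with $\Z$ a point of unit mass. Then \eqref{e_func} holds for finite $f$, but $D(T^*\pi\|\mu)=\infty$ for every $\pi$.
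\end{exmp}

\begin{exmp}[The output alphabets must be countably generated]
Let $\X=[0,1]$ with its Borel sets. Consider the identity map onto $[0,1]$ equipped with the $\sigma$-algebra of Borel sets that are meager or comeager. Let $\omega$ give mass $1$ to the comeager sets and $0$ to the meager ones. Every Borel probability measure on $[0,1]$ is concentrated on a meager set, so no output distribution is absolutely continuous with respect to $\omega$. Use this channel, with reference measure $\omega$, in either of the two ways of the previous example. In both cases statement 1) is trivially true and statement 2) is false.
\end{exmp}

\begin{exmp}[A separable metric input alphabet does not suffice]
We use a classical well-ordering argument (cf.\ \cite{Grz80}). Let $A\subseteq[0,1]$ be a non-null set of least cardinality. Well-order it so that each set $\{y\in A\colon y\preceq z\}$ has smaller cardinality, and hence is null. For $z\in A$, let $I(z)\in(\R^2)^\N$ encode a sequence of intervals with summable lengths which covers each $y\preceq z$ infinitely often. Let $\X:=\{(z,I(z))\colon z\in A\}$, let $S$ be the projection to $\Z=[0,1]$, and let $m=0$. Let $\nu$ be normalized Lebesgue measure on a Borel hull of $A$.

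If a Borel function $g$ is at most $1$ on $A$, then $\nu(g)\le1$. So statement 1) holds. Suppose that $\nu$ had a coupling $\pi$. Let $E\subseteq\X\times\X$ be the measurable set of pairs $((z,I),(z',I'))$ such that $z'$ lies in infinitely many of the intervals $I$. By Fubini's theorem $(\pi\times\pi)(E)=0$. But $E$ and its reflection cover $\X\times\X$, a contradiction.
\end{exmp}

\begin{exmp}[The minimax identity for fixed marginals fails]\label{ex_gap}
Let $m=0$, $\Z=(0,1)$, $\nu=\lambda$ and $\X=\Z\times\{0,3,4,5,\dots\}$. At $(z,0)$ let the output be $\delta_z$ and the cost be $1$. At $(z,n)$ with $n\ge3$, let the output be
\begin{align*}
\Big(1-\frac2n\Big)\delta_z+2\lambda|_{(0,1/n)}
\end{align*}
and the cost be $0$. Then $\Phi\le1$ everywhere, so both statements of Theorem~\ref{thm_main} hold with $d=1$. If a coupling of $\lambda$ gives mass $p_n$ to level $n$, comparing densities near $0$ yields $2\sum_{n\ge3}p_n\le1$. So $\Phi(\lambda)\ge\frac12$. On the other hand, if $u$ is feasible and integrable, letting $n\to\infty$ gives $u\le0$. So $\Phi_*(\lambda)=0$. In particular, the semicontinuity of $G$ cannot be omitted from Theorem~\ref{thm_general}.
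\end{exmp}

\section{Discussion}
The equivalence of the functional and entropic forward-reverse Brascamp-Lieb inequalities is a measure-theoretic fact, like that of the forward inequalities. Unlike the latter, it does not extend to arbitrary measurable spaces. Topology matters only for the choice of test functions and for the attainment of the infimum. We have considered finitely many reverse channels, and the proof uses this in Lemmas~\ref{lem_lower} and \ref{lem_up}. Infinite families of reverse channels are not treated here.

\appendices
\section{Elementary Properties of $H$}
\begin{lem}\label{lem_H}
\begin{enumerate}
\item[(a)] The tame measures form a convex cone, on which $H$ is positively homogeneous and subadditive.
\item[(b)] Formula \eqref{e_improper} holds for every $\pi\in\PP(\X)$ for which \eqref{e_H} is defined in $[-\infty,\infty]$.
\item[(c)] If $\pi$ is tame and $f_j$ is a test function, then $\pi(T_j\log^+f_j)<\infty$ and
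\begin{align*}
\pi(T_j\log f_j)\le\bar D(T_j^*\pi\|\mu_j)+|\pi|\log\mu_j(f_j).
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
If $R$ has density $r$ with respect to $\mu$, then $\bar D(R\|\mu)=\mu(r\log r)-|R|\log|R|$.

(a) Homogeneity is clear. Let $R,R'$ be nonzero, with densities $r,r'$ and finite $\bar D$. Put $\theta:=|R|/(|R|+|R'|)$. Then
\begin{align*}
r\log r+r'\log r'\le(r+r')\log(r+r')\le r\log\frac r\theta+r'\log\frac{r'}{1-\theta}.
\end{align*}
On integrating, we see that $\bar D(R+R'\|\mu)$ is finite and at most $\bar D(R\|\mu)+\bar D(R'\|\mu)$.

(b) Suppose that tame measures $\pi_n$ increase to $\pi$. Fix $j$, and put $R_n:=T_j^*\pi_n$ and $R:=T_j^*\pi$. Then $R$ has a density $r$ with respect to $\mu_j$, and $R_n=\theta_nR$ with $\theta_n\uparrow1$. We have
\begin{align*}
\bar D(R_n\|\mu_j)=R(\theta_n\log r)+R(\theta_n\log\theta_n)-|\pi_n|\log|\pi_n|\longrightarrow D(R\|\mu_j),
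\end{align*}
by monotone convergence for the two parts of $\log r$ and bounded convergence for the middle term. Likewise $\pi_n(\kappa)\to\pi(\kappa)$. So $H(\pi_n)\to H(\pi)$.

It remains to exhibit such a sequence when $H(\pi)<\infty$. Let $\pi_n$ be the restriction of $\pi$ to $\{|\kappa|+\sum_jT_j|\log\rho_j|\le n\}$. Then $\pi_n\uparrow\pi$ by \eqref{e_rho}, and $\kappa\in L^1(\pi_n)$. Let $r_n\le r$ be the density of $R_n$. Then $R_n(\log^+r_n)\le R(\log^+r)<\infty$, and
\begin{align*}
R_n(\log^-r_n)\le R_n(\rho_j/r_n)+R_n(|\log\rho_j|)\le1+n.
\end{align*}
So $\pi_n$ is tame.

(c) We may assume $|\pi|=1$. Let $R:=T_j^*\pi$ have density $r$. Then $\log f_j=\log r+\log(f_j/r)$ holds $R$-a.e., with $\log r\in L^1(R)$ and $R(f_j/r)\le\mu_j(f_j)$. Both claims follow, the second by Jensen's inequality.
\end{proof}

\end{document}
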